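\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bigk}{\mathop{\mathbf{K}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Short proofs of Badziahin's theorems on\\ continued fractions of Mahler products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Badziahin found recurrent formulae for the continued fraction of
$g(x)=x^{-1}\prod_{t\ge0}(1+ux^{-2^t})$ and of its analogue in base three. He
deduced that, for rational $u\ne0,1$, all partial quotients of $g$ are linear and
every non-zero value $g(b)$ at an integer $|b|>1$ has irrationality exponent two.
We give short proofs of the formulae and of this consequence, independently of
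each other. The formulae are read off from Perron's identity, over any field.
Linearity follows from a reduction modulo~2, which leads either to a continued
fraction of period one or to Pascal's matrix. The exponent is then obtained from
the triangle inequality.
\end{abstract}

\section{Introduction}

For a field $\FF$, denote by $\FF((x^{-1}))$ the field of Laurent series in
$x^{-1}$. We write $\|f\|$ for the largest exponent of $x$ occurring in $f$, with
$\|0\|=-\infty$, and $O(x^k)$ for any series with $\|f\|\le k$. Each series has a
continued fraction $[a_0;a_1,a_2,\ldots]$, whose partial quotients
$a_1,a_2,\ldots$ are non-constant polynomials; see~\cite{vdP}. The series is
\emph{badly approximable} if this fraction is infinite and the degrees of the
$a_n$ are bounded. For a real irrational $\xi$, the quality of rational
approximation is measured by the \emph{irrationality exponent} $\mu(\xi)$, the
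supremum of those $\mu$ for which $|\xi-p/q|<q^{-\mu}$ holds for infinitely many
fractions $p/q$. Dirichlet's theorem gives $\mu(\xi)\ge2$.

Fix $d\ge2$ and a polynomial $P\in\FF[x]$ with $P(0)=1$ and $\deg P<d$. We study
the product
$$
g(x)=x^{-1}\prod_{t=0}^\infty P(x^{-d^t}).
$$
It satisfies the Mahler equation
\begin{equation}\label{mahler}
g(x)=P^*(x)\,g(x^d),\qquad P^*(x):=x^{d-1}P(x^{-1}),
\end{equation}
where $P^*$ is monic of degree $d-1$. We write $g_u$ for $g$ when $d=2$ and
$P^*=x+u$, and $g_{u,v}$ when $d=3$ and $P^*=x^2+ux+v$.

The best known example is the Thue--Morse series $g_{-1}$. Allouche, Peyri\`ere,
Wen and Wen~\cite{APWW} proved that none of its Hankel determinants vanishes, and
Bugeaud~\cite{Bu} used this to show that $\mu(g_{-1}(b))=2$ for integers $b\ge2$.
Han~\cite{Han15} later found a short proof of the non-vanishing. The passage from
determinants to exponents was made into a general theorem by Bugeaud, Han, Wen and
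Yao~\cite{BHWY}.

Badziahin and Zorin~\cite{BZ} computed the continued fraction of $g_{-1}$, and
Badziahin~\cite{Ba} treated the families $g_u$ and $g_{u,v}$. A recent preprint of
Han~\cite{Han26} deals with many products having integer coefficients. In
particular, it obtains the $2$-adic valuations of the Hankel determinants of $g_u$
for integers $u\neq0,1$ from Badziahin's recurrence. We know of no earlier proof
for all rational $u$ which avoids that recurrence.

\subsection{Main results}

We reprove the central results of~\cite{Ba}, namely Theorems 1, 2, 3 and 6 of its
arXiv version. Its further results, on lower bounds for $\mu$ and on particular
pairs $(u,v)$, are not revisited. The first three statements describe the
continued fraction in the form
\begin{equation}\label{cf}
\bigk_{n=1}^\infty\frac{\beta_n}{x+\alpha_n}
=\cfrac{\beta_1}{x+\alpha_1+\cfrac{\beta_2}{x+\alpha_2+\cdots}}\,.
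\end{equation}

\begin{theorem}\label{th_d2}
Let $u\in\FF$ be such that $g_u$ is badly approximable. Then $g_u$
equals~\eqref{cf}, where $\alpha_n=(-1)^nu$, $\beta_1=1$, $\beta_2=u^2-u$ and, for
$k\ge0$,
$$
\beta_{2k+3}=-\frac{\beta_{k+2}}{\beta_{2k+2}},\qquad
\beta_{2k+4}=\alpha_{k+2}+u^2-\beta_{2k+3}.
$$
\end{theorem}

\begin{theorem}\label{th_d3}
Let $u,v\in\FF$ be such that $g_{u,v}$ is badly approximable. Then $g_{u,v}$
equals~\eqref{cf}, where
\begin{gather*}
\alpha_1=-u,\qquad \alpha_2=\frac{u(2v-1-u^2)}{v-u^2},\qquad
\alpha_3=\frac{u(1-v)}{v-u^2},\\
\beta_1=1,\qquad\beta_2=u^2-v,\qquad
\beta_3=\frac{u^2+u^4+v^3-3u^2v}{(v-u^2)^2}
\end{gather*}
and, for $k\ge0$,
\begin{align*}
\alpha_{3k+4}&=-u,&
\beta_{3k+4}&=\frac{\beta_{k+2}}{\beta_{3k+2}\beta_{3k+3}},\\
\alpha_{3k+5}&=u-\frac{\alpha_{k+2}+uv-\alpha_{3k+2}\beta_{3k+4}}{\beta_{3k+5}},&
\beta_{3k+5}&=u^2-v-\beta_{3k+4},\\
\alpha_{3k+6}&=u-\alpha_{3k+5},&
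\beta_{3k+6}&=v-\alpha_{3k+5}\alpha_{3k+6}.
\end{align*}
\end{theorem}

\begin{theorem}\label{th_crit}
Let $g$ be $g_u$ or $g_{u,v}$, over any field, and compute
$\beta_1,\beta_2,\ldots$ from the formulae above, stopping if a zero appears. Then
$g$ is badly approximable exactly when no zero appears. If
$\beta_1\cdots\beta_n\ne0$, then $a_1,\ldots,a_n$ are linear. If moreover
$\beta_{n+1}=0$, then either $\deg a_{n+1}\ge2$ or the continued fraction ends
at~$a_n$.
\end{theorem}

In~\cite{Ba} this criterion is proved for subfields of $\CC$ and is expected to
hold in general. The main arithmetic result of that paper is the following.

\begin{theorem}\label{th_main}
Let $u\in\QQ\setminus\{0,1\}$. Then $g_u$ is badly approximable, and all its
partial quotients are linear. If $b$ is an integer with $|b|>1$ and
$b^{2^t}+u\ne0$ for all $t\ge0$, then $g_u(b)$ is irrational and $\mu(g_u(b))=2$.
\end{theorem}

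The two excluded series are the rational functions $g_0=1/x$ and $g_1=1/(x-1)$.

The original proof of Theorem~\ref{th_main} has five stages. The recurrence is
derived from continuant identities, assuming bad approximability. That assumption
is removed by a limiting argument in the parameter $u$. An induction on the
numerators and denominators of the $\beta_n(u)$ restricts their rational zeros.
The case $u=-1$ is taken from earlier work. Finally, the exponent is supplied
by~\cite{BHWY}.

The proof given here uses none of these. After two classical lemmas in
Section~\ref{sec_cf}, it consists of two computations modulo~2
(Section~\ref{sec_bad}) and one estimate (Section~\ref{sec_exp}). A reader
interested only in Theorem~\ref{th_main} can skip Section~\ref{sec_rec}. There
Theorems~\ref{th_d2}--\ref{th_crit} are obtained together, initial values
included, by dividing $x^d+\alpha_{k+1}$ by $P^*$. No limiting argument or
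computer algebra is needed.

Several of the ideas are borrowed. Substituting $x^d$ into a convergent is also
the starting point of~\cite{BZ,Ba}. Proposition~\ref{prop_key} is an analogue of
the renormalization equation for Jacobi matrices~\cite{PVY}, which is related to
polynomial mappings of orthogonal polynomials~\cite{GVA}. For $u$ with odd
denominator we use Han's grafting technique~\cite{Han15,Han26}, that is, we reduce
a tail of the continued fraction modulo~2. For even denominators we use Pascal's
matrix. Its reduction modulo~2 was studied by Bacher and Chapman~\cite{BC}, but we
have not seen it applied to this problem. The rational approximations in
Section~\ref{sec_exp} are of the kind used in~\cite{AR,Bu,BHWY}. We combine them
with the classical device of taking two independent approximations at a time, so
that only upper bounds for the errors are required.

\section{Continued fractions and Hankel determinants}\label{sec_cf}

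The material of this section is standard~\cite{vdP,Wall}. We include the proofs
because the case of a vanishing $\beta_n$ matters to us.

Let $f=\sum_{k\ge0}c_kx^{-k-1}$ and put $F_1=f$. Given $F_n=O(x^{-1})$, let
$\beta_n$ be its coefficient of $x^{-1}$. If $\beta_n=0$, stop. Otherwise define
$\alpha_n\in\FF$ and $F_{n+1}=O(x^{-1})$ by
\begin{equation}\label{alg}
\frac{\beta_n}{F_n}=x+\alpha_n+F_{n+1}.
\end{equation}
Up to constant factors, this is the usual continued fraction algorithm, run for as
long as the partial quotients are linear. A stop at $\beta_n=0$ means that
$\deg a_n\ge2$ or that the fraction ends at $a_{n-1}$. We call $f$ \emph{normal}
if the algorithm never stops. In that case $f$ equals~\eqref{cf} and is badly
approximable. From now on $\alpha_n$ and $\beta_n$ denote the numbers produced by
this algorithm.

Starting from $p_{-1}=1$, $p_0=0$ and $q_{-1}=0$, $q_0=1$, define $p_n$ and $q_n$
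by the recurrence
\begin{equation}\label{rec}
y_n=(x+\alpha_n)y_{n-1}+\beta_ny_{n-2}.
\end{equation}
Thus $q_n$ is monic of degree $n$. Put
$$
r_n=q_nf-p_n,\qquad \lambda_n=(-1)^n\beta_1\cdots\beta_{n+1},\qquad
\lambda_{-1}=-1.
$$

\begin{lemma}\label{lem_rem}
Let $n\ge0$ and $\beta_1\cdots\beta_n\ne0$. Then
\begin{gather}
r_n=-F_{n+1}r_{n-1}=\lambda_nx^{-n-1}+O(x^{-n-2}),\label{rem}\\
p_nq_{n-1}-p_{n-1}q_n=q_nr_{n-1}-q_{n-1}r_n=\lambda_{n-1}\ne0.\label{det}
\end{gather}
\end{lemma}

\begin{proof}
Both lines hold for $n=0$. The $r_n$ satisfy~\eqref{rec}, so by induction
$r_n=(x+\alpha_n-\beta_n/F_n)r_{n-1}=-F_{n+1}r_{n-1}$, which gives~\eqref{rem}.
By~\eqref{rec}, the left side of~\eqref{det} is multiplied by $-\beta_n$ on
passing from $n-1$ to $n$.
\end{proof}

The Hankel determinants of $f$ are $H_n(f)=\det(c_{i+j})_{0\le i,j<n}$.

\begin{lemma}\label{lem_hankel}
The series $f$ is normal if and only if $H_n(f)\ne0$ for all $n\ge1$.
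\end{lemma}

\begin{proof}
Suppose that $n\ge0$ and $\beta_1\cdots\beta_n\ne0$. Multiply
$(c_{i+j})_{0\le i,j\le n}$ on the left by the unitriangular matrix whose rows
list the coefficients of $q_0,\ldots,q_n$. The $(i,j)$ entry of the product is the
coefficient of $x^{-j-1}$ in $r_i$. By~\eqref{rem} the product is triangular, and
$H_{n+1}(f)=\lambda_0\cdots\lambda_n$. This is non-zero exactly when
$\beta_{n+1}\ne0$, and the lemma follows by induction.
\end{proof}

\section{Recurrent formulae from Perron's identity}\label{sec_rec}

In this section $f=g$, so that $\beta_1=1$.

\begin{lemma}\label{lem_bad}
If $g$ is badly approximable, then it is normal.
\end{lemma}

\begin{proof}
For polynomials $p$ and $q\ne0$ put $e(p,q)=\|q\|+\|qg-p\|+1$. By Legendre's
theorem~\cite{vdP}, a reduced fraction $p/q$ with $e(p,q)\le0$ is a convergent,
say the $n$th, and then $e(p,q)=1-\deg a_{n+1}$. Common factors only increase $e$,
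so $e$ is bounded below. By~\eqref{mahler}, replacing $(p,q)$ with
$(P^*(x)p(x^d),q(x^d))$ multiplies $e$ by $d$. Hence $e$ is never negative. But a
stop at $\beta_{n+1}=0$ would give $e(p_n,q_n)<0$ by~\eqref{rem}.
\end{proof}

If $\lambda_n\ne0$, divide the equality $\lambda_n=q_{n+1}r_n-q_nr_{n+1}$ by
$q_nr_n$. In view of~\eqref{rec} and~\eqref{rem}, this gives Perron's identity
\begin{equation}\label{perron}
\frac{\lambda_n}{q_nr_n}
=x+\alpha_{n+1}+F_{n+2}+\beta_{n+1}\frac{q_{n-1}}{q_n}.
\end{equation}
Its left side transforms simply under~\eqref{mahler}, while its right side
displays the next partial quotients.

\begin{proposition}\label{prop_key}
Let $k\ge0$ and $n=dk$, and suppose that $\beta_1\cdots\beta_n\ne0$. Then
$\lambda_n=\lambda_k\ne0$ and
\begin{equation}\label{key}
x+\alpha_{n+1}+F_{n+2}+\beta_{n+1}\frac{q_{n-1}}{q_n}
=\frac{x^d+\alpha_{k+1}}{P^*(x)}+O(x^{1-2d}).
\end{equation}
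\end{proposition}

\begin{proof}
Put $Q=q_k(x^d)$, $S=P^*(x)p_k(x^d)$ and $R=Qg-S$. By~\eqref{mahler}
and~\eqref{rem},
$$
R=P^*(x)r_k(x^d)=\lambda_kx^{-n-1}+O(x^{-n-2}).
$$
The polynomial $Qp_n-Sq_n=q_nR-Qr_n$ is $O(x^{-1})$, so it is zero. Since $p_n$
and $q_n$ are coprime by~\eqref{det}, $q_n$ divides $Q$. Both are monic of degree
$n$. Therefore $q_n=Q$, $r_n=R$ and $\lambda_n=\lambda_k$. This number is non-zero
because $\lambda_0=1$ and $k+1\le n$ for $k\ge1$. It remains to
apply~\eqref{perron} to both sides of
\[
\frac{\lambda_n}{q_n(x)r_n(x)}
=\frac1{P^*(x)}\cdot\frac{\lambda_k}{q_k(x^d)r_k(x^d)}.\qedhere
\]
\end{proof}

\subsection{The formulae for $d=2$ and $d=3$}

\begin{proof}[Proof of Theorems~\ref{th_d2}, \ref{th_d3} and~\ref{th_crit}]
By Lemma~\ref{lem_bad}, it suffices to show that the output of the algorithm obeys
the stated formulae up to and including the first vanishing $\beta_j$, if there is
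one. We use induction on $k\ge0$. Let $n=dk$, assume that
$\beta_1\cdots\beta_n\ne0$ and that the formulae hold up to index $n$, and
consider the next $d$ indices.

For $k\ge1$, the equality $\lambda_n/\lambda_{n-d}=\lambda_k/\lambda_{k-1}$ from
Proposition~\ref{prop_key} reads
$$
\beta_{n-d+2}\cdots\beta_{n+1}=(-1)^{d-1}\beta_{k+1}.
$$
This is the required formula for $\beta_{n+1}$. For every $k\ge0$, the polynomial
parts in~\eqref{key} give $\alpha_{n+1}=-u$.

The other formulae come from the fractional parts. Put $\gamma=\beta_{n+1}$ if
$k\ge1$. If $k=0$, then $q_{n-1}=0$, and all terms containing $\gamma$ below are to
be omitted. To keep track of errors, note that $\|1/w-1/w'\|=\|w-w'\|-2$ whenever
$\|w\|=\|w'\|=1$.

\medskip\noindent{\bf The case $d=2$.}
For $k\ge1$ we have $\alpha_n=u$, so~\eqref{rec} gives
$q_{n-1}/q_n=1/(x+u)+O(x^{-3})$. As $x^2=(x-u)(x+u)+u^2$, equation~\eqref{key}
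becomes
$$
F_{n+2}=\frac{u^2+\alpha_{k+1}-\gamma}{x+u}+O(x^{-3}).
$$
Hence $\beta_{n+2}=u^2+\alpha_{k+1}-\gamma$ and, if this is non-zero,
$\alpha_{n+2}=u$.

\medskip\noindent{\bf The case $d=3$.}
For $k\ge1$ the induction hypothesis gives
$(x+\alpha_{n-1})(x+\alpha_n)+\beta_n=P^*$. Using~\eqref{rec} twice, we get
$$
\frac{q_{n-1}}{q_n}
=\Bigl(x+\alpha_n+\frac{\beta_n}{x+\alpha_{n-1}}+O(x^{-3})\Bigr)^{-1}
=\frac{x+\alpha_{n-1}}{P^*}+O(x^{-5}).
$$
As $x^3=(x-u)P^*+(u^2-v)x+uv$, equation~\eqref{key} becomes
$$
F_{n+2}=\frac{(u^2-v-\gamma)x+uv+\alpha_{k+1}-\gamma\alpha_{n-1}}{P^*}+O(x^{-5}).
$$
Hence $\beta_{n+2}=u^2-v-\gamma$. If this is non-zero, put
$c=(uv+\alpha_{k+1}-\gamma\alpha_{n-1})/\beta_{n+2}$. Then
$$
\frac{\beta_{n+2}}{F_{n+2}}=\frac{P^*}{x+c}+O(x^{-3})
=x+u-c+\frac{v-c(u-c)}{x+c}+O(x^{-3}).
$$
Thus $\alpha_{n+2}=u-c$ and $\beta_{n+3}=v-c(u-c)$. If the latter is non-zero,
then $\alpha_{n+3}=c$. For $k\ge1$ these are the recurrent formulae of
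Theorem~\ref{th_d3}. For $k=0$ we have $c=u(v-1)/(u^2-v)$, and they are its
initial values.
\end{proof}

\section{Bad approximability of $g_u(x)$ for rational $u$}\label{sec_bad}

\begin{proposition}\label{prop_normal}
The series $g_u$ is normal for every $u\in\QQ\setminus\{0,1\}$.
\end{proposition}

\begin{proof}
Reduction modulo~2 will be applied to rational numbers with odd denominator.

\medskip\noindent{\bf The denominator of $u$ is odd.}
Since $g_u=x^{-1}+ux^{-2}+\cdots$ and $u^2\ne u$, we can define
$G=\sum_{k\ge1}e_kx^{-k}$ by
\begin{equation}\label{graft}
\frac1{g_u(x)}=x-u+(u^2-u)G(x).
\end{equation}
The equation $(x+u)/g_u(x)=1/g_u(x^2)$ turns into
$$
(x+u)G(x)=1+G(x^2).
$$
So $e_1=1$ and $e_{k+1}=-ue_k+e_{k/2}$, where $e_{k/2}=0$ for odd $k$. In
particular all $e_k$ lie in $\ZZ[u]$, and $G$ has a reduction $\overline G$
modulo~2. Over $\FF_2$ we have $\overline G(x^2)=\overline G(x)^2$, and therefore
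$$
\overline G=\frac1{x+\overline u+\overline G}
=[0;\,x+\overline u,\,x+\overline u,\ldots].
$$
By Lemma~\ref{lem_hankel} over $\FF_2$, every $H_n(G)$ is congruent to $1$
modulo~2. By the same lemma over $\QQ$, the series $(u^2-u)G$ is normal.
By~\eqref{graft}, so is $g_u$.

\medskip\noindent{\bf The denominator of $u$ is even.}
Now $w=1/u\equiv0\pmod2$. Let $s(k)$ be the sum of the binary digits of $k$, and
let $\nu$ be the $2$-adic valuation. Expanding the product gives
$g_u=\sum_{k\ge0}u^{s(k)}x^{-k-1}$. From Legendre's formula $\nu(k!)=k-s(k)$ we
obtain
$$
\frac{u^{s(i+j)}}{u^{s(i)}u^{s(j)}}
=w^{\nu\left(\binom{i+j}{i}\right)}\equiv\binom{i+j}{i}\pmod2,
$$
because $w^{\nu(M)}\equiv M\pmod 2$ for every positive integer $M$. Thus, after
its rows and columns are rescaled, each Hankel matrix of $g_u$ is congruent to
Pascal's matrix $\bigl(\binom{i+j}{i}\bigr)_{0\le i,j<n}$. The identity
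$\binom{i+j}{i}=\sum_k\binom ik\binom jk$ writes that matrix as a product of two
unitriangular ones, so its determinant is~$1$. Hence $H_n(g_u)\ne0$ for all $n$,
and Lemma~\ref{lem_hankel} applies.
\end{proof}

\section{Irrationality exponent of $g_u(b)$}\label{sec_exp}

\begin{proof}[Proof of Theorem~\ref{th_main}]
The first assertion is Proposition~\ref{prop_normal}. In particular, $p_j$, $q_j$
and $r_j$ are defined for $f=g_u$ and all $j$. The product and the series for
$g_u$ converge absolutely when $|x|>1$. So, by~\eqref{rem}, each function
$x^{j+1}r_j(x)$ is bounded for $x\ge2$.

Let $\xi=g_u(b)$ and let $D$ be the denominator of $u$. For $m\ge1$ put
$$
B=b^{2^m},\qquad
\Pi=\prod_{t<m}(b^{2^t}+u)=\frac Bb\prod_{t<m}(1+ub^{-2^t}).
$$
Then $\xi=\Pi\,g_u(B)$ by~\eqref{mahler}. Moreover, $D^m\Pi$ is a non-zero integer,
and $\Pi/B$ is bounded independently of $m$.

Fix an integer $N\ge1$, and let $E$ be a common denominator of the coefficients of
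all $p_j,q_j$ with $0\le j\le2N+2$. For these $j$ consider the integers
$$
A_j=ED^m\Pi\,p_j(B),\qquad Q_j=ED^mq_j(B).
$$
Since $Q_j\xi-A_j=ED^m\Pi\,r_j(B)$, there is a constant $C$, independent of $m$
and $j$, such that
$$
|Q_j|\le CD^mB^j,\qquad |Q_j\xi-A_j|\le CD^mB^{-j}.
$$

Let $p$ and $q$ be integers, not necessarily coprime, with $q$ large. Choose first
$m$ and then $n$ so that
$$
B^N\le q<B^{2N},\qquad B^{n-2}\le q<B^{n-1}.
$$
Then $2\le n\le2N+1$. As $m$ tends to infinity with $q$, we may assume that
$CD^m\le B/2$. By~\eqref{det},
$$
A_{n+1}Q_n-A_nQ_{n+1}=E^2D^{2m}\Pi\lambda_n\ne0.
$$
Hence the integer $pQ_j-qA_j$ is non-zero for some $j\in\{n,n+1\}$, and
$$
1\le|Q_j|\,|q\xi-p|+q\,|Q_j\xi-A_j|\le\tfrac12B^{n+2}|q\xi-p|+\tfrac12.
$$
It follows that
$$
|q\xi-p|\ge B^{-(n-2)}B^{-4}\ge q^{-1-4/N}
$$
for all large $q$ and all $p$. Thus $\xi$ is irrational and
$2\le\mu(\xi)\le2+4/N$. Letting $N\to\infty$ completes the proof.
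\end{proof}

\end{document}
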